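# Motion of an Acoustic Polaron in a Constant Electric Field for All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The acceleration of an acoustic polaron by a constant force $F$ is studied in the continuum limit of the Su-Schrieffer-Heeger model. For an adiabatic electron coupled to the field in first order, it is proved that a weakly driven polaron stays close to Wilson's travelling wave for all times. Its velocity is always subsonic and approaches the sound velocity as $1-(6Ft)^{-1/3}$. Its width vanishes as $t^{-1/3}$. Its energy in excess of that of the travelling wave remains $O(F)$, and its position is obtained up to an additive constant. With no adjustable parameter, this motion gives an apparent saturation velocity of $0.87$ times the sound velocity under the conditions of the published simulation, where $0.87$–$0.90$ was found. For the time-dependent Schrödinger equation, the corresponding law is proved on times of order $1/F$, together with a one-sided bound for all times. An exact solution of the one-way version of that model shows the same $t^{-1/3}$ law.

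## 1. Introduction

Photo-excited carriers in polydiacetylene (PDA) drift at a subsonic velocity which hardly changes over several decades of the applied field [1]. Wilson [2] attributed this to the acoustic polaron of the Su-Schrieffer-Heeger (SSH) model [3]. He found a family of uniformly moving polarons whose width vanishes and whose energy diverges at the sound velocity $v_{\rm s}$. That family describes free motion. It does not decide whether an accelerated polaron follows it, or instead loses the work of the field to sound waves.

Arikabe, Kuwabara and Ono [4] examined this question by simulation. An exponential fit to their velocity curves gave saturation at $0.87$–$0.90\,v_{\rm s}$. From the width and the energy they inferred that the true limit is $v_{\rm s}$, and they ascribed the discrepancy to friction and to the limited time. Kuwabara, Terai and Ono [5] reached the same limit with a trial profile of variable width. The continuum equations coincide with Zakharov's system [6], for which sound emission by an accelerated soliton was studied by Kaw, Tsintsadze and Tskhakaya [7].

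Rigorous results on the one-dimensional Zakharov soliton concern zero field. They include orbital stability [8] and the absence of internal modes at small amplitude [9]. For other equations, Newton's law for a soliton in a weak external field has been justified up to times of order $1/F$, or $F^{-1}\log(1/F)$ [10–12]. Results for all times exist when the medium varies between two constant states [13], so that the soliton parameters stay bounded. Velocity saturation lies outside both settings, because the momentum grows without bound and the polaron shrinks to a point.

In the present paper we prove the saturation, with its rate, in the adiabatic model. Newton's law for the polaron is the natural collective-coordinate equation, and we claim no novelty for writing it down. The new result is that the field equations obey it, with a bounded error in the position, for infinite time. The comparison of energies at equal momentum follows [10]. Its combination with a local virial estimate follows Holmer [12], and the use of a Darboux transformation in such estimates is borrowed from Kowalczyk, Martel and Muñoz [14].

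The model is described in §2 and the results are stated in §3. The linearized problem is analyzed in §4, and the main theorem is proved in §5. The non-adiabatic electron is treated in §6. The last section discusses what remains open.

## 2. Model and Method of Calculation

We consider one electron on an infinite SSH chain. The parameters are the transfer integral $t_0$, the coupling $\alpha$, the spring constant $K$, the lattice constant $a$ and the sound velocity $v_{\rm s}=\omega_Qa/2$. Put $\kappa_0=\alpha^2/Kt_0$. We measure length in $a/\kappa_0$, velocity in $v_{\rm s}$ and energy in $t_0\kappa_0^2$.

Let $n$ be the bond variable multiplied by $2\alpha/t_0\kappa_0^2$, and let $-w$ be the correspondingly scaled lattice velocity. The continuum equations are

$$n_t+w_x=0,\qquad w_t+n_x=-4\sigma_x, \tag{2.1}$$

$$i\eta\psi_t=(h(n)-Fx)\psi,\qquad \sigma=|\psi|^2,\qquad h(n)=-\partial_x^2+n . \tag{2.2}$$

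Here $\eta=\hbar\omega_Q/2t_0\kappa_0$, and $F=e\mathcal Ea/t_0\kappa_0^3>0$ for a field $\mathcal E$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm.

For PDA one has $\eta\simeq0.08$, so a Born-Oppenheimer treatment is natural. Let $\lambda(n)$ and $\phi$ be the ground state energy and normalized wave function of $h(n)$. Let $X(n)$ and $\Delta(n)$ be the mean and the standard deviation of the density $\phi^2$. To first order in the field, the electronic energy is $\lambda-FX$. The *adiabatic model* consists of (2.1) with

$$\sigma=\frac{\delta(\lambda-FX)}{\delta n}=\phi^2+2F\phi\,G_n(x-X)\phi , \tag{2.3}$$

where $G_n$ is the inverse of $h(n)-\lambda$ on $\phi^\perp$, and $G_n\phi=0$. No assumption is made on the shape of the lattice distortion, and sound propagates in both directions.

The energy and momentum are

$$E=\lambda(n)+\tfrac18(\|n\|^2+\|w\|^2),\qquad P=\tfrac14\langle n,w\rangle .$$

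A translation leaves $\lambda$ unchanged and shifts $X$, so that $\langle\sigma,n_x\rangle=F$. Equation (2.1) therefore gives

$$\dot P=F,\qquad \dot E=F\dot X. \tag{2.4}$$

For $F=0$, Wilson's solution is

$$n=\kappa^2Q(\kappa(x-vt)),\quad w=vn,\quad Q=-2\,{\rm sech}^2,\quad \kappa=\frac1{1-v^2}.$$

Its momentum and energy are

$$P_*=\tfrac43v\kappa^3,\qquad E_*=\tfrac43\kappa^3-\tfrac53\kappa^2 . \tag{2.5}$$

They satisfy

$$P_*'=\tfrac43(1+5v^2)\kappa^4,\qquad E_*'=vP_*',\qquad E_*-vP_*=-\tfrac13\kappa^2 .$$

For any solution of the driven problem we define a reference velocity $v(t)$ and an excess energy $D(t)$ by

$$P_*(v(t))=P(0)+Ft,\qquad D=E-E_*(v). \tag{2.6}$$

From now on $\kappa$ means $\kappa(v(t))$. Equations (2.4) and (2.5) yield two exact relations,

$$\dot D=F(\dot X-v), \tag{2.7}$$

$$D=\Big[\lambda(n)+\frac{\|n\|^2}{8\kappa}+\frac{\kappa^2}3\Big]+\frac18\|w-vn\|^2 . \tag{2.8}$$

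The method consists in showing that the right side of (2.7) is a time derivative plus a term whose positive part is integrable over infinite time.

## 3. Results

### 3.1 Saturation of velocity and width of polaron

**Theorem 1.** *There are absolute constants $\delta_0,C>0$ with the following property. Let $0<F\le\delta_0$ and $\delta=\|n(0)-Q\|+\|w(0)\|\le\delta_0$, and put $d=(\delta^2+F)^{1/2}$. Then the adiabatic model has a unique solution for all $t\ge0$, and*

$$0\le D(t)\le Cd^2,\qquad |\dot X-v|\le Cd\,\kappa^{-3/2}, \tag{3.1}$$

$$\big\|\kappa^{-2}n(X+\cdot/\kappa)-Q\big\|+\Big|\kappa\Delta-\frac{\pi}{\sqrt{12}}\Big|\le \frac{Cd}{\kappa}. \tag{3.2}$$

*Moreover $\dot X<1$ at all times, and $D(t)$ has a limit. With $s=(3Ft/4)^{1/3}$, as $t\to\infty$,*

$$\dot X=1-(6Ft)^{-1/3}+O(t^{-1/2}),\qquad \Delta\sim\frac{\pi}{\sqrt{12}\,s}, \tag{3.3}$$

$$X=t-\frac1F\Big(s^2+\frac s6\Big)+{\rm const}+o(1). \tag{3.4}$$

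For the static initial polaron, (2.7) and (3.1) give

$$0\le X(t)-\int_0^tv\,dt'\le C\qquad\text{for all }t\ge0,$$

with $C$ independent of $F$. The field supplies unlimited work, but only $O(F)$ of it is ever in excess of the energy of Wilson's polaron. In physical units, with the polaron mass $m_{\rm p}$,

$$1-\frac{\dot X}{v_{\rm s}}\sim\frac12\Big(\frac{m_{\rm p}v_{\rm s}}{e\mathcal Et}\Big)^{1/3}.$$

### 3.2 Apparent saturation velocity

The approach to $v_{\rm s}$ is algebraic, so an exponential fit underestimates the limit. Take $P(0)=0$. Consider the curve $v_{\rm sat}-v_0e^{-t/T_{\rm sat}}$ having the same value, slope and curvature as $v(t)$ at a time $t$. Then $v_{\rm sat}-v=P_*'/P_*''$ and $T_{\rm sat}=P_*'^2/FP_*''$, that is,

$$v_{\rm sat}=v+\frac{(1+5v^2)(1-v^2)}{6v(3+5v^2)},\qquad \frac{T_{\rm sat}}t=\frac{(1+5v^2)^2}{6v^2(3+5v^2)} . \tag{3.5}$$

The parameters of [4] give $\kappa_0=0.094$ and $F=0.091$. The unit of time is $21.3\,\omega_Q^{-1}$, and the mass $P_*'(0)$ equals $102$ electron masses. The fit in [4] used the interval $6000<\omega_Qt<11000$. At its midpoint, (2.6) reads $v/(1-v^2)^3=27.3$, so that $v=0.83$. Equation (3.5) then gives the following.

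| | $v_{\rm sat}/v_{\rm s}$ | $\omega_QT_{\rm sat}$ |
|---|---|---|
| Equation (3.5) | 0.87 | $6.3\times10^3$ |
| Ref. [4], electron density | 0.90 | $7.0\times10^3$ |
| Ref. [4], bond variable | 0.87 | $4.0\times10^3$ |

Thus the reported deficit can be accounted for without friction. This comparison is not part of the theorem. It neglects the discreteness and finite length of the simulated chain, and we have not evaluated $\delta_0$.

### 3.3 Non-adiabatic electron

For (2.1)–(2.2), let $\|\psi\|=1$, $X=\int x|\psi|^2$ and $m=\eta^2/2$. We make three changes in the definitions:

- In $E$, the eigenvalue $\lambda$ is replaced by $\langle\psi,h(n)\psi\rangle$.
- The term $\eta\,{\rm Im}\int\bar\psi\psi_x=m\dot X$ is added to $P$.
- In (2.6), $P_*$ and $E_*$ are replaced by $P_*+mv$ and $E_*+mv^2/2$.

Relations (2.4) and (2.7) remain valid. The next result is an a priori statement. It applies, throughout its interval of existence, to any solution with $\psi$ continuous in $H^2$, $x\psi$ in $L^2$, and $n,w$ in $H^1$.

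**Theorem 2.** *Fix $\eta>0$.*

*(a) For every $F>0$ and every solution, $X(t)-X(0)\ge\int_0^tv\,dt'-D(0)/F$.*

*(b) Start from the static polaron and fix $S>0$. For sufficiently small $F$ and $t\le S/F$,*

$$0\le X(t)-\int_0^tv\,dt'\le C_{S,\eta},\qquad |\dot X-v|\le C_{S,\eta}\sqrt F .$$

Part (a) shows that no solution of the continuum equations has a limiting mean velocity below $v_{\rm s}$.

Near $v_{\rm s}$, the left-moving part of Wilson's distortion is only a fraction $(1-v)/2$ of the whole. Dropping this part replaces (2.1) by

$$n_t+n_x=-2(|\psi|^2)_x . \tag{3.6}$$

Together with (2.2), this is the Yajima-Oikawa system [15] in a field.

**Theorem 3.** *For any $F,\eta>0$, put $\xi=x-t$ and*

$$g=e^{t/2}{\rm Ai}\Big(-F^{1/3}\Big(\xi+\frac{i\eta}{2F}\Big)\Big),\qquad W=1+\int_{-\infty}^\xi|g|^2d\xi' .$$

*Then*

$$\psi=e^{i\eta(x/2-t/4)+iFt^2/2\eta}\,\frac gW,\qquad n=-2\,\partial_\xi^2\log W$$

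*solve (2.2) and (3.6), with $\|\psi\|=1$. As $t\to\infty$, the median $x_{\rm m}$ of $|\psi|^2$ satisfies*

$$x_{\rm m}=t-s^2/F+o(1),\qquad 1-\dot x_{\rm m}\sim(6Ft)^{-1/3},$$

*and $s^{-1}|\psi(x_{\rm m}+y/s)|^2\to\frac12{\rm sech}^2y$.*

## 4. Linear Mode Analysis

We use the notation

$$\tau=\tanh y,\quad \phi_0=\frac{{\rm sech}\,y}{\sqrt2},\quad L=h(Q)+1,\quad G=G_Q,\quad Q_1=2Q+yQ',$$

and $\|c\|_{\rm loc}=\|c\,{\rm sech}\|$. Note that $\|Q\|^2=16/3$ and $\langle Q_1,Q\rangle=8$. The relation $A\lesssim B$ means $A\le CB$ with an absolute constant, and $A\asymp B$ means that this holds in both directions.

### 4.1 Response of the electron

Define the symmetric operator $\mathcal Kc=-8\phi_0G(\phi_0c)$. It satisfies $\|\mathcal Kc\|_{H^2}\lesssim\|c\|_{\rm loc}$.

**Lemma 1.** *For small $\|c\|$, the ground state $\phi$ of $h(Q+c)$ is separated from the rest of the spectrum by a uniform gap. The quantities $X$, $\Delta$, $\phi\in H^2$ and $\delta X/\delta n\in H^2$ are bounded Lipschitz functions of $c\in L^2$. Moreover*

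$$\lambda(Q+c)+\tfrac18\|Q+c\|^2=-\tfrac13+\tfrac18\langle c,(1+\mathcal K)c\rangle+O(\|c\|^3), \tag{4.1}$$

$$\|4\phi^2+Q-\mathcal Kc\|_{H^1}\lesssim\|c\|\,\|c\|_{\rm loc}. \tag{4.2}$$

*Proof.* The spectrum of $L$ is $\{0\}\cup[1,\infty)$. Multiplication by $c$ maps $H^2$ to $L^2$ with norm $\lesssim\|c\|$. Conjugation by $\cosh\nu y$, with $\nu$ small, is also a small perturbation from $H^2$ to $L^2$. The contour integrals for the spectral projection and the reduced resolvent are therefore analytic in $c$, also in exponentially weighted spaces. This proves the first assertions.

Write the unnormalized ground state as $\phi_0+\zeta$ with $\zeta\perp\phi_0$. Then

$$\lambda+1=\langle c\phi_0,\phi_0+\zeta\rangle,\qquad \zeta=-G(c\phi_0)-G(c-\lambda-1)\zeta .$$

Hence $\|\zeta\|_{H^2}\lesssim\|c\|_{\rm loc}$ and $\|\zeta+G(c\phi_0)\|_{H^2}\lesssim\|c\|\,\|c\|_{\rm loc}$. Since $4\phi_0^2=-Q$, both formulas follow. ∎

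The potential $\kappa^2Q(\kappa y)$ has $4\phi^2=-\kappa Q(\kappa y)$. Differentiation at $\kappa=1$ gives

$$(1+\mathcal K)Q_1=Q. \tag{4.3}$$

### 4.2 Transformation to free waves

Let $B_\pm=\partial_y\pm2\tau$. The operator $B_-=\cosh^2\!y\;\partial_y\,{\rm sech}^2y$ maps $H^1$ isomorphically onto $Q^\perp$. Its inverse is

$$p=\cosh^2\!y\int_{-\infty}^yc\,{\rm sech}^2=-\cosh^2\!y\int_y^\infty c\,{\rm sech}^2 .$$

Using the first form for $y<0$ and the second for $y>0$, one sees that the kernel is bounded by $4e^{-2|y-y'|}$. Every $c\in L^2$ can thus be written uniquely as

$$c=B_-p+bQ_1,\qquad b=\tfrac18\langle c,Q\rangle .$$

We define a bounded operator on $L^2$ by $Tc=B_+p$.

**Lemma 2.**

(i) $\langle c,(1+\mathcal K)c\rangle=\|Tc\|^2+\frac18\langle c,Q\rangle^2$.

(ii) $T\partial_y(1+\mathcal K)=\partial_yT$ *and* $TQ'=0$.

(iii) $\|c\|\lesssim\|Tc\|+|\langle c,Q\rangle|+|\langle c,Q'\rangle|$, *and the same holds with both norms replaced by* $\|\cdot\|_{\rm loc}$.

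(iv) *The commutators $[T,\partial_y]$ and $[T,y\partial_y]$ are bounded on $L^2$.*

*Proof.* Since $Q'=-B_-{\rm sech}^2$ and $B_+{\rm sech}^2=0$, we have $TQ'=0$. By (4.3), it then suffices to prove (i) and (ii) for $c=B_-p$.

Choose $u$ with $u'=p$ and $\langle u,Q\rangle=0$. Then $L(\phi_0u)=-\phi_0c$. Hence $k:=\mathcal Kc=4u\,{\rm sech}^2$, which gives

$$B_+k=4p\,{\rm sech}^2,\qquad \langle c,k\rangle=-4\int p^2{\rm sech}^2 .$$

Statement (i) follows from

$$\|B_\pm p\|^2=\int\big(p'^2+4\tau^2p^2\mp2p^2{\rm sech}^2\big).$$

Statement (ii) follows from the two identities

$$(c+k)'=B_-(p'+k/2),\qquad B_+(p'+k/2)=(B_+p)' .$$

For (iii), solve $B_+p=Tc$ in the form

$$p=p_1+p(0)\,{\rm sech}^2y,\qquad p_1={\rm sech}^2y\int_0^y\cosh^2\!y'\;Tc\,dy' .$$

This kernel is again bounded by $4e^{-2|y-y'|}$, so $p_1$ is controlled by $Tc$ in either norm. Now

$$c=Tc-4\tau p_1-p(0)Q'+bQ_1,$$

and pairing with $Q'$ bounds $p(0)$.

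For (iv), let $A=\partial_y$ or $y\partial_y$. The commutators $[A,B_\pm]$ map $H^1$ boundedly into $L^2$. For Schwartz functions $c$,

$$TAc-ATc=-[A,B_+]p+T\big([A,B_-]p+bAQ_1\big),$$

which proves the claim. ∎

## 5. Motion over Infinite Time

We now prove Theorem 1. By Lemma 1 and scaling, $\sigma_x$ is a Lipschitz function of $n$ in $L^2$ near each Wilson profile. Duhamel's formula gives a unique local solution, continuous in the data. It continues as long as $\kappa$ is bounded and the rescaled perturbation is small.

We calculate with data satisfying $(1+|x|)(n_x,w_x)\in L^2$. This property persists because $\sigma$ lies in an exponentially weighted $H^2$ space. The integrated inequalities extend to $L^2$ data by density. Since $v(0)=O(\delta)$ and $v$ increases, we may assume $v\ge-1/2$. In particular $1-v\asymp\kappa^{-1}$.

### 5.1 Moving frame

The fields $n_\pm=(n\pm w)/2$ obey $(\partial_t\pm\partial_x)n_\pm=\mp2\sigma_x$. Write

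$$n_\pm=\tfrac12(1\pm v)\kappa^2(Q+c_\pm)(y),\qquad y=\kappa(x-Y(t)).$$

The implicit function theorem fixes a $C^1$ function $Y$ through the condition $\langle c_+,Q'\rangle=0$. Then

$$n=\kappa^2(Q+c),\qquad c=\tfrac12\sum_\pm(1\pm v)c_\pm,\qquad w-vn=\tfrac12\kappa(c_+-c_-).$$

Put

$$\varepsilon^2=\|c_+\|^2+\kappa^{-1}\|c_-\|^2,\qquad f=F/\kappa^3 .$$

Initially $\varepsilon\lesssim\delta$. We work on the maximal time interval on which $\kappa\varepsilon\le\delta_1$, where $\delta_1$ is a small absolute constant.

Since $c-c_+=\frac12(1-v)(c_--c_+)$, we have

$$\|c-c_+\|\lesssim\kappa^{-1}\|c_+-c_-\|\lesssim\kappa^{-1/2}\varepsilon. \tag{5.1}$$

Equations (2.8) and (4.1) give

$$\frac D{\kappa^2}=\frac18\langle c,(1+\mathcal K)c\rangle+\frac{\|c_+-c_-\|^2}{32\kappa}+O(\|c\|^3).$$

By (5.1), the last explicit term controls $\langle c,Q'\rangle^2$. Lemma 2(i) and (iii) therefore imply

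$$D\asymp\kappa^2\varepsilon^2. \tag{5.2}$$

We introduce one remainder for all later estimates:

$$\mathcal R=\kappa^{-1/2}\varepsilon^2+\kappa^{1/2}f\asymp\kappa^{-5/2}(D+F). \tag{5.3}$$

Each of $\varepsilon^3$, $\kappa^{-1/2}\varepsilon^2$, $f^{1/2}\varepsilon$ and $f$ is $O(\mathcal R)$.

Write $\sigma=\kappa\rho(y)$, and define $R$ by $Q+4\rho=\mathcal Kc+R$. The field term in (2.3) contributes $O(f)$ to $\rho$, so Lemma 1 gives

$$\|R\|_{H^1}\lesssim\|c\|\,\|c\|_{\rm loc}+f. \tag{5.4}$$

Set

$$\omega=\kappa(\dot Y-v),\qquad \beta_\pm=\frac1{1\pm v},\qquad \mu=\frac{\dot\kappa}\kappa,\qquad \mu_\pm=2\mu\pm\beta_\pm\dot v .$$

Substitution into the equations for $n_\pm$ yields

$$\partial_tc_\pm\pm\beta_\pm\partial_y(c_\pm+\mathcal Kc+R)=\big(\omega\partial_y-\mu y\partial_y-\mu_\pm\big)(Q+c_\pm). \tag{5.5}$$

Here $\beta_+\asymp1$ and $\beta_-\asymp\kappa$. From $\dot v=F/P_*'\lesssim f/\kappa$ we get $\mu,\mu_\pm=O(f)$. Pairing the upper equation with $Q'$ gives

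$$|\omega|\lesssim\|c_+\|+\kappa^{-1/2}\varepsilon+f. \tag{5.6}$$

Finally, $P=\frac14(\|n_+\|^2-\|n_-\|^2)$ equals $P_*(v)$. This condition reads

$$\sum_\pm\pm(1\pm v)^2\big(2\langle Q,c_\pm\rangle+\|c_\pm\|^2\big)=0. \tag{5.7}$$

### 5.2 Velocity of the center

The bound (5.6) is linear in the perturbation and is too weak for our purpose. We show that the linear part of $\omega$ is a time derivative. Define

$$\theta_\pm=v(1\pm v)Q_1\pm\frac Q{2\kappa},\qquad \Theta_\pm=\pm(1\pm v)\int_0^y\theta_\pm .$$

The functions $\theta_\pm$ are proportional to the $v$-derivative of Wilson's solution. They satisfy $\pm\beta_\pm\Theta_\pm'=\theta_\pm$ and $\theta_++\theta_-=2vQ_1$. Using (4.3), we find

$$\sum_\pm\langle\theta_\pm,c_\pm+\mathcal Kc\rangle=\frac12\sum_\pm\pm(1\pm v)^2\langle Q,c_\pm\rangle,$$

$$N:=\sum_\pm\langle\Theta_\pm',Q\rangle=\frac{16}3(1+5v^2).$$

The functions $\Theta_\pm$ do not decay, so we cut them off. Let $\chi=\chi_0(fy)$, where $\chi_0$ is smooth, compactly supported and equal to 1 on $[-1,1]$. Put

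$$I=\sum_\pm\langle\chi\Theta_\pm,c_\pm\rangle .$$

Pointwise, $\Theta_+=O(1)$ and $\Theta_-=O(\kappa^{-2})$. Hence $|I|\lesssim f^{-1/2}\varepsilon$.

Differentiate $I$ using (5.5), and integrate by parts. Three kinds of error arise.

1. The function $\partial_t(\chi\Theta_+)$ is $O(f)$ on a set of length $O(1/f)$. The same holds for $\partial_t(\chi\Theta_-)$, with an extra factor $\kappa^{-2}$. These terms contribute $O(f^{1/2}\varepsilon)$.
2. The functions $(y\chi\Theta_\pm)'$ obey the same pointwise bounds as $\Theta_\pm$ and are supported in that set. The terms containing $\mu$ or $\mu_\pm$ therefore contribute $O(f+f^{1/2}\varepsilon)$.
3. The difference $(\chi\Theta_\pm)'-\Theta_\pm'$ has norm $O(f^{1/2})$ for the upper sign and $O(\kappa^{-2}f^{1/2})$ for the lower sign. The factor $\kappa^{-2}$ absorbs both $\beta_-\lesssim\kappa$ and $\|c_-\|\le\kappa^{1/2}\varepsilon$. Removing the cutoff from the remaining terms thus costs $O(f^{1/2}(\varepsilon+f))$.

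All three are $O(\mathcal R)$, and so is $\omega\langle\Theta_-',c_-\rangle$. We obtain

$$\dot I+N\omega=\frac12\sum_\pm\pm(1\pm v)^2\langle Q,c_\pm\rangle+2v\langle Q_1,R\rangle-\omega\langle\Theta_+',c_+\rangle+O(\mathcal R). \tag{5.8}$$

The only bound on $\omega$ and $R$ used so far is $|\omega|+\|R\|\lesssim\varepsilon+f$.

By (5.7), the sum in (5.8), including its factor $\frac12$, equals

$$-\tfrac14(1+v)^2\|c_+\|^2+O(\mathcal R).$$

The negative sign is essential. It absorbs the sound far from the polaron, which does not decay in $L^2$.

By (5.1), (5.4) and (5.6), the next two terms are $O(\|c_+\|\,\|c_+\|_{\rm loc}+\mathcal R)$. Also $\dot N=O(f)$, so $\dot NI=O(\mathcal R)$. Young's inequality now gives

$$\omega+\frac{d}{dt}\frac IN\le C_1\|c_+\|_{\rm loc}^2+C\mathcal R. \tag{5.9}$$

### 5.3 Escape of sound from the polaron

It remains to control the local term in (5.9). Put $z=Tc_+$ and apply $T$ to the upper equation (5.5). Lemma 2(ii) and (iv), together with (5.1), (5.4) and (5.6), give

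$$z_t+\beta_+z_y=(\omega-\mu y)z_y+r,\qquad \|r\|\lesssim\kappa^{-1/2}\varepsilon+\varepsilon^2+f .$$

Thus $z$ is transported almost freely. Let $V=\int\tau z^2dy$. Since $(y\tau)'$ is bounded, integration by parts gives

$$\dot V=\beta_+\|z\|_{\rm loc}^2+O(\mathcal R).$$

From (5.7) we have $|\langle c_+,Q\rangle|\lesssim\varepsilon^2+\kappa^{-3/2}\varepsilon$. Lemma 2(iii) then implies

$$\|c_+\|_{\rm loc}^2\le C_2\dot V+C\mathcal R. \tag{5.10}$$

Setting $J=I/N-C_1C_2V$, we conclude from (5.9) and (5.10) that

$$\omega+\dot J\le C\mathcal R,\qquad |J|\lesssim f^{-1/2}\varepsilon. \tag{5.11}$$

### 5.4 Energy

Define the corrected excess energy

$$\widetilde D=D-F(X-Y)+FJ/\kappa .$$

Lemma 1 gives $|X-Y|\lesssim\varepsilon/\kappa$. Together with (5.2) and (5.11), this yields

$$|\widetilde D-D|\lesssim(FD/\kappa)^{1/2}. \tag{5.12}$$

Hence $\widetilde D+C_3F\asymp D+F$ for a suitable constant $C_3$. By (2.7), (5.3) and (5.11),

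$$\frac{d\widetilde D}{dt}=\frac F\kappa(\omega+\dot J-\mu J)\le CF\kappa^{-7/2}(D+F). \tag{5.13}$$

The coefficient is integrable, uniformly in $F$:

$$\int_0^\infty F\kappa^{-7/2}dt=\int\kappa^{-7/2}P_*'\,dv\le8\int_{-1}^1\frac{dv}{\sqrt{1-v^2}}=8\pi .$$

Gronwall's inequality gives $D\lesssim D(0)+F\lesssim d^2$, and so $\kappa\varepsilon\lesssim d$. For small $\delta_0$ this is less than $\delta_1/2$. The maximal interval is therefore $[0,\infty)$.

Estimate (3.2) follows from $\varepsilon\lesssim d/\kappa$ and Lemma 1. For the velocity, write $n_t=-vn_x-(w-vn)_x$ and rescale:

$$\dot X-v=\frac1{2\kappa}\Big\langle\partial_y\frac{\delta X}{\delta n}(Q+c),\,c_+-c_-\Big\rangle=O(\kappa^{-1/2}\varepsilon).$$

This completes (3.1). Since $1-v\ge1/(2\kappa)$, it also shows that $\dot X<1$.

By (5.13), $\widetilde D$ is the sum of a convergent integral and a non-increasing function. It is bounded below, so it converges. By (5.12), $D$ converges too.

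Finally, (2.5) and (2.6) give

$$\kappa=s+\tfrac16+O(s^{-1}),\qquad E_*-P_*=-s^2-\tfrac16s+{\rm const}+o(1).$$

The first expansion proves (3.3). The second proves (3.4), because $FX=E_*+D+{\rm const}$. ∎

## 6. Non-Adiabatic Motion

### 6.1 Proof of Theorem 2

Put $\tilde\psi=e^{-i\eta vx/2}\psi$. After completing the square in $\psi_x$, formula (2.8) acquires the additional non-negative term

$$\langle\tilde\psi,(h(n)-\lambda)\tilde\psi\rangle, \tag{6.1}$$

where $\lambda=-k^2$ is the bottom of the spectrum. Keller's inequality [16] states that $\|n\|^2\ge\frac{16}3k^3$. The bracket in (2.8) is therefore at least

$$\frac{(k-\kappa)^2(2k+\kappa)}{3\kappa}\ge0 .$$

Thus $D\ge0$, and integration of (2.7) proves (a).

In (b), $\kappa$ is bounded, and constants may depend on $S$ and $\eta$. We keep the decomposition of §5.1 and write

$$\psi=\kappa^{1/2}e^{i\gamma(t)+i\eta v(x-Y)/2}\Phi(y),\qquad \Phi=\phi_0+\zeta,\qquad \zeta=\zeta_1+i\zeta_2 .$$

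The phase $\gamma$ is fixed by $\langle\phi_0,\Phi\rangle>0$. Then $\langle\phi_0,\zeta_2\rangle=0$ and $\langle\phi_0,\zeta_1\rangle=-\|\zeta\|^2/2$.

We add $\|\zeta\|_{H^1}^2$ to $\varepsilon^2$ and work while $\varepsilon$ is small. By the spectral gap, (6.1) controls the $H^1$ norm of the part of $\Phi$ orthogonal to the ground state of $h(Q+c)$. That ground state is $\phi_0+O(\|c\|)$. Hence $D\asymp\varepsilon^2$ again. Below, $\doteq$ means equality up to $O(\varepsilon^2+F)$.

Equation (5.5) holds with

$$R=8\phi_0\zeta_1-\mathcal Kc+4|\zeta|^2 .$$

Therefore $|\omega|+\|R\|\lesssim\varepsilon+F$, and (5.8) remains valid. The lattice momentum is now $P_*-m(\dot X-v)$, so the right side of (5.7) becomes $-16m\kappa^{-3}(\dot X-v)$. It follows that

$$\dot I+N\omega+4m\kappa^{-3}(\dot X-v)\doteq2v\langle Q_1,R\rangle. \tag{6.2}$$

The Schrödinger equation becomes

$$i\eta\big[\Phi_t+\mu(\tfrac12+y\partial_y)\Phi-\omega\Phi_y\big]=\kappa^2(L+c-\nu)\Phi-\kappa^{-1}(F-m\dot v)y\Phi , \tag{6.3}$$

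with a real function $\nu(t)$. We test (6.3) against three functions.

First, pairing the real part with $\phi_0$ gives $\nu=O(\varepsilon+F)$.

Second, pair the real part with $g_1=G(Q_1\phi_0)=-(\frac12+y\partial_y)\phi_0$. This gives

$$\langle Q_1,R\rangle\doteq8\langle g_1,L\zeta_1+c\phi_0\rangle\doteq-8\eta\kappa^{-2}\frac d{dt}\langle g_1,\zeta_2\rangle. \tag{6.4}$$

Third, pair the imaginary part with $2y\phi_0$ and use $L(y\phi_0)=-2\phi_0'$. This gives

$$\omega+\frac d{dt}\langle2y\phi_0,\zeta_1\rangle\doteq-\frac{4\kappa^2}\eta\langle\phi_0',\zeta_2\rangle\doteq\kappa(\dot X-v). \tag{6.5}$$

The last step uses $\dot X-v=(2\kappa/\eta)\,{\rm Im}\int\bar\Phi\Phi_y$.

Insert (6.4) and (6.5) into (6.2). The coefficient of $\dot X-v$ is $N\kappa+4m\kappa^{-3}>0$, and all coefficients have time derivatives $O(F)$. Consequently

$$\dot X-v\doteq-\dot Z,\qquad |Z|\lesssim F^{-1/2}\varepsilon ,$$

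where $Z$ is a linear combination of $I$, $\langle g_1,\zeta_2\rangle$ and $\langle y\phi_0,\zeta_1\rangle$. By (2.7),

$$\frac d{dt}(D+FZ)\le CF(D+F),\qquad |FZ|\lesssim\sqrt{FD}.$$

Gronwall's inequality gives $D\lesssim F$ for $Ft\le S$, which keeps $\varepsilon$ small. Part (b) follows from (2.7) and $|\dot X-v|\lesssim\varepsilon$. ∎

### 6.2 Proof of Theorem 3

The construction is a Darboux transformation of the Abraham-Moses type [17]. Similar Airy-function solutions are known for the cylindrical KdV equation [18].

After the phase factor is removed, the equations for $\Psi=g/W$ read

$$i\eta\Psi_t=-\Psi_{\xi\xi}+(n-F\xi)\Psi,\qquad n_t=-2(|\Psi|^2)_\xi .$$

Airy's equation gives $i\eta g_t=-g_{\xi\xi}-F\xi g$. Therefore

$$i\eta W_t=g\bar g_\xi-\bar gg_\xi,\qquad W_\xi=|g|^2 .$$

These identities imply $i\eta gW_t+2g_\xi W_\xi=gW_{\xi\xi}$, and hence

$$i\eta\Psi_t+\Psi_{\xi\xi}+F\xi\Psi=\Big(-\frac{2W_{\xi\xi}}W+\frac{2W_\xi^2}{W^2}\Big)\Psi=n\Psi .$$

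We also have $W_t=W-1$. Thus $\partial_t\partial_\xi\log W=W_\xi/W^2=|\Psi|^2$, which is the lattice equation.

The function $g$ is not square integrable, since it would otherwise be an eigenfunction of the self-adjoint Stark operator with eigenvalue $i\eta/2$. Hence $W\to\infty$ as $\xi\to\infty$, and $\|\Psi\|^2=[-1/W]_{-\infty}^{\infty}=1$.

Put $\ell=\log(W-1)$. Then

$$|\Psi|^2=\tfrac14\ell_\xi\,{\rm sech}^2(\ell/2),\qquad \ell_t=1,$$

and the median is located at $\ell=0$. As $\xi\to-\infty$, the asymptotic form of the Airy function gives

$$\ell=t-\tfrac43F^{1/2}|\xi|^{3/2}+O(\log|\xi|),\qquad \ell_\xi\sim2(F|\xi|)^{1/2}.$$

The median is therefore at $\xi=-s^2/F+o(1)$, and $\ell_\xi\sim2s$ near it. Its velocity in $\xi$ is $-1/\ell_\xi$. Since $2s=(6Ft)^{1/3}$, all the assertions follow. ∎

## 7. Summary and Discussion

The saturation of the velocity and the vanishing of the width, which were inferred in [4] by extrapolation, have been proved for the adiabatic continuum model. The limit is exactly the sound velocity, and both quantities follow a $t^{-1/3}$ law. The proof rests on three facts. The linear fluctuation of the velocity is a time derivative. Right-moving sound far from the polaron enters the quadratic term with a favorable sign. The remaining interactions weaken fast enough, as the polaron narrows, to be integrable in time.

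Two limitations should be stated. First, Theorem 1 treats the electron adiabatically and the Stark energy to first order, which excludes tunneling out of the polaron. For the full equations (2.1)–(2.2) we have obtained a two-sided estimate only for $t\le S/F$. Theorem 3 holds for all times, but it concerns a special solution of the one-way system.

Second, on a discrete chain the narrowing cannot continue indefinitely. Dispersion also allows a subsonic polaron to emit short-wavelength phonons. This may set a terminal velocity below $v_{\rm s}$, and §3.2 does not exclude a contribution from it in the simulations. The tunneling and the lattice problem are left for future work.
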